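# Space and ensemble averaging in 1D localization: the ergodicity threshold and the limit distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments of the Landauer resistance $\rho$ are governed by rare samples, which a finite set of measurements may miss. We study the mean of $\rho^m$ over $N$ overlapping segments of length $n$ in each of $K$ independent wires. The treatment is rigorous and covers the Anderson model at any energy, for any disorder with finite moments. The threshold for reproducing the true moment, and the shape of the crossover, are obtained uniformly in $K$ and $N$. The limit distribution is found for every joint limit except two boundary lines. It is successively a Brownian functional, the Gumbel law, a stable law and a Gaussian. In the stable regime one wire is equivalent to a fixed fraction of $N$ independent samples, and this fraction is calculated in closed form for weak disorder.

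## 1. Introduction

The logarithm of the dimensionless Landauer resistance $\rho$ [2] of a long disordered chain is approximately Gaussian, with mean $vn$ and variance $2Dn$, where $n$ is the number of sites [3]. The moments $\langle\rho^m\rangle$ come from the far tail of this distribution, and a finite set of samples may fail to reach it.

Suslov [1] recently described this as a violation of ergodicity. By truncating the log-normal law, he estimated that $K$ realizations reproduce the $m$-th moment only for $n\lesssim \ln K/Dm^2$. For longer chains he obtained $e^{m\tilde vn}$ with $\tilde v=v+\sqrt{4D\ln K/n}$. He then argued that the distribution contracts to a delta function, which would make the correction to $v$ of order $1/n$. These estimates are heuristic and assume a Gaussian tail. They also leave open how much is gained by averaging the powers of $\rho$ along a sample.

We treat both kinds of averaging together for the Anderson model
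$$\Psi_{j+1}+\Psi_{j-1}+V_j\Psi_j=E\Psi_j .\tag{1}$$
The $V_j$ are independent, identically distributed and nonconstant, with all moments finite. Let $\rho_{k,j}$ be the resistance of the window $j+1,\dots,j+n$ of the $k$-th wire, placed between ideal leads. For fixed $m>0$ the measured moment is
$$S_m=\frac1{KN}\sum_{k=1}^K\sum_{j=0}^{N-1}\rho_{k,j}^m .\tag{2}$$
The case $N=1$ is the finite ensemble of [1], and $K=1$ is a pure space average. Introduce the generalized Lyapunov exponent $\kappa$ and two related functions,
$$\kappa(\beta)=\lim_{n\to\infty}\frac{\ln\langle\rho^\beta\rangle}{n},\qquad I(\beta)=\beta\kappa'(\beta)-\kappa(\beta),\qquad p_n(\beta)=\frac{e^{-nI(\beta)}}{\beta\sqrt{2\pi n\kappa''(\beta)}} .\tag{3}$$
Then $v=\kappa'(0)$ and $2D=\kappa''(0)$. Below, $K$ and $N$ may depend on $n\to\infty$. The symbol $\Rightarrow$ means convergence in distribution, $\Phi$ is the normal distribution function, and $B,B_1,B_2,\dots$ are independent standard Brownian motions. We prove four statements.

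**I. Threshold (Sec. 3).** For every $\epsilon>0$,
$$\sup_{K,N}\,{\rm P}\left(\left|\frac{S_m}{\langle\rho^m\rangle}-\Phi\!\left(\frac{\ln KN-nI(m)}{m\sqrt{n\kappa''(m)}}\right)\right|>\epsilon\right)\to0 .\tag{4}$$
If $\liminf n^{-1}\ln KN>I(2m)$, the standardized fluctuations of $S_m$ are asymptotically Gaussian.

**II. Exponentially many measurements (Sec. 4).** Let $n^{-1}\ln KN\to I(\beta)$, where $\alpha=\beta/m$ lies in $(0,1)$ or $(1,2)$. Let $N$ be fixed or tend to infinity. Choose $\beta_n\to\beta$ so that $KNA_\beta\,p_n(\beta_n)=1$, with the constant $A_\beta$ of Eq. (19). Then
$$KNe^{-mn\kappa'(\beta_n)}\big(S_m-\langle\rho^m\rangle\mathbf 1_{\alpha>1}\big)\Rightarrow\theta^{1/\alpha}\Lambda_\alpha,\qquad \langle e^{i\omega\Lambda_\alpha}\rangle=e^{-\Gamma(1-\alpha)(-i\omega)^\alpha}.\tag{5}$$
Here $\theta=\Theta_N/N$, or its limit if $N\to\infty$, with $\Theta_N$ given by Eq. (21). Consequently $S_m$ has asymptotically the same law as a pure ensemble average over
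$$K_{\rm eff}=\theta^{1/(1-\alpha)}KN\tag{6}$$
realizations. For $N>1$ the prefactor lies strictly between 0 and 1. It does not depend on $n$, although a wire contains only about $1+N/n$ disjoint windows.

**III. Weak disorder (Sec. 5).** Let $V_j=W\chi_j$, where $\chi_j$ has a fixed law with zero mean and unit variance. Let $E=2\cos k_F$ with $0<|E|<2$, and let the leads have Fermi momentum $k_F$. As $W\to0$, the constant $\theta$ for $N\to\infty$ satisfies
$$\theta\sim(2D_0\beta^2)^{1-\alpha}\,\frac{\alpha^{2\alpha}}{\Gamma(1+\alpha)},\qquad D_0=\frac{W^2}{4\sin^2k_F}.\tag{7}$$

**IV. Subexponentially many measurements (Sec. 6).** Put $\mathcal K=K(1+N/n)$ and
$$H(T)=\Big\langle e^{\max_{0\le t\le T}[\sqrt2B(t)-t]}\Big\rangle=(2+T)\,\Phi(\sqrt{T/2})+\sqrt{T/\pi}\,e^{-T/4}.\tag{8}$$
Suppose $\mathcal K\to\infty$ and $\ln\mathcal K=o(n)$. Let $\beta_n\in[n^{-1/2},1]$ solve $KH(2D\beta_n^2N)\,p_n(\beta_n)=1$. Then
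$${\rm P}\left(\frac1m\ln(KNS_m)\le n\kappa'(\beta_n)+\frac z{\beta_n}\right)\to\exp(-e^{-z}).\tag{9}$$
If instead $K$ is fixed and $N/n\to\tau<\infty$, then
$$\frac{\ln S_m-mvn}{m\sqrt{2Dn}}\Rightarrow\max_{k\le K}\ \max_{0\le t\le\tau}\,[B_k(t+1)-B_k(t)].\tag{10}$$

The mechanism is the freezing of Derrida's random energy model [4]. Its limit laws are known for sums of independent exponentials [5] and independent products of scalars [6], and our case $N=1$ is their matrix counterpart. The resulting linearization of empirical cumulant generating functions is discussed in [7]. Recently Huang and Hanin [8] found the freezing transition for sums of independent products of large Gaussian matrices.

For overlapping windows, earlier work concerns the maxima and the clustering of scalar moving sums [9,10]. We borrow the block method of Pickands [11] and the cluster constants of heavy-tailed time series [12]. We know of no earlier stable limit for the sum (2) over overlapping windows, even with scalar factors.

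## 2. Tails of the resistance distribution

Let the leads have any Fermi momentum $k_F\in(0,\pi)$. In the basis where their transfer matrix is a rotation, Eq. (1) gives
$$g_j=M\begin{pmatrix}E-V_j&-1\\1&0\end{pmatrix}M^{-1},\qquad M=\begin{pmatrix}1&-\cos k_F\\0&\sin k_F\end{pmatrix}.$$
Put $G_{a,b}=g_b\cdots g_{a+1}$ and $G_n=G_{0,n}$. Dropping the wire index, we have
$$\rho_j=\tfrac14\big(\|G_{j,j+n}\|-\|G_{j,j+n}\|^{-1}\big)^2,\qquad 0\le\tfrac14\|G_{j,j+n}\|^2-\rho_j\le\tfrac12 .\tag{11}$$
The reflection $O$ exchanging $(1,0)$ and $(\sin k_F,\cos k_F)$ satisfies $g_j^T=Og_jO$. Hence all statements below also apply to the transposed matrices.

The $g_j$ are strongly irreducible and proximal [13], and we quote three known consequences.

**(a)** The function $\kappa$ is analytic on $[0,\infty)$, with $v>0$ and $\kappa''>0$. There are unique probability measures $\nu_\beta,\nu^*_\beta$ on directions (unit vectors up to sign) such that
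$$\int\langle f(gu)\rangle\,\nu_\beta(du)=e^{\kappa(\beta)}\nu_\beta(f),\qquad \int\langle f(g^Tw)\rangle\,\nu^*_\beta(dw)=e^{\kappa(\beta)}\nu^*_\beta(f)\tag{12}$$
for all continuous even $f$, homogeneous of degree $2\beta$. The measure $\nu_0$ has no atoms [13–16].

**(b)** The process $(\ln|G_{[tn]}x|^2-vtn)/\sqrt{2Dn}$ converges to $B(t)$ for any unit vector $x$. The same holds with $\|G_{[tn]}\|$ in place of $|G_{[tn]}x|$ [13,14].

**(c)** Let $\beta_n\to\beta\ge0$ and $\beta_n\sqrt n\to\infty$. Write $b_n=e^{n\kappa'(\beta_n)}$, $p_n=p_n(\beta_n)$, and
$$r_\beta(x)=\int|x\cdot w|^{2\beta}\nu_\beta^*(dw),\qquad a_\beta=\nu_\beta(r_\beta).$$
For a continuous function $\varphi$ of the direction, uniformly in unit $x$ and bounded $z$,
$$\big\langle\varphi(G_nx);\ |G_nx|^2>b_ne^{z/\beta_n}\big\rangle=p_ne^{-z}\big[a_\beta^{-1}r_\beta(x)\,\nu_\beta(\varphi)+o(1)\big].\tag{13}$$
This is Theorem 2.2 of [16] for $\beta>0$ and Theorem 2.3 of [17] for $\beta=0$. There the parameter is $s=2\beta$ and $\varphi$ is Hölder continuous. Continuous $\varphi$ follow by uniform approximation, and the shift $z$ is absorbed in $\beta_n$.

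We now derive the estimates needed for overlapping windows. In Eqs. (14)–(17), the positive constants $c,C$ are uniform for $\beta$ in any bounded interval $[0,\beta_*]$.

**Moments.** We have $\int|u\cdot w|^{2\beta}\nu_\beta(du)\ge c$ for all unit $w$. Otherwise a sequence of measures $\nu_\beta$ would converge to a point mass satisfying (12), which contradicts irreducibility. Thus $\int|Gu|^{2\beta}\nu_\beta(du)$ lies between $c\|G\|^{2\beta}$ and $\|G\|^{2\beta}$ for every matrix $G$, and likewise for $G^T$ and $\nu^*_\beta$.

By (12), $e^{-j\kappa(\beta)}\int|G_j^Tw|^{2\beta}\nu_\beta^*(dw)$ is a martingale with mean 1. Therefore $\langle\|G_j\|^{2\beta}\rangle\le Ce^{j\kappa(\beta)}$. Define
$$X(a,b)=\|G_{a,b}\|^2e^{-v(b-a)},\qquad \tilde\kappa(\beta)=\kappa(\beta)-v\beta\ge0,$$
$$U_a^+=\max_{0\le j\le\ell}X(a,a+j),\qquad U_a^-=\max_{0\le j\le\ell}X(a-j,a).$$
Doob's $L^2$ inequality for the martingale with parameter $\beta/2$ gives, for any $\ell$,
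$$\langle(U_a^\pm)^\beta\rangle\le Ce^{\ell\tilde\kappa(\beta)}.\tag{14}$$

**One window.** For all $l\ge0$ and $t>0$,
$${\rm P}(\|G_l\|^2>t)\le\frac{C\,e^{l\kappa(\beta)}t^{-\beta}}{1+\beta\sqrt l}.\tag{15}$$
For bounded $\beta\sqrt l$ this is Markov's inequality. For large $\beta\sqrt l$ there are two cases.

- Suppose $\ln t=l\kappa'(\beta')$ with $\beta'\in[\beta/2,2\beta]$. Apply (13) to both columns of $G_l$. Since (13) holds along every admissible sequence, the probability is at most $Cp_l(\beta')$. Convexity gives $-lI(\beta')\le l\kappa(\beta)-\beta\ln t$.
- Otherwise apply Markov's inequality with exponent $\beta/2$ or $2\beta$, according to the side on which $t$ lies. This gives $Ce^{l\kappa(\beta)}t^{-\beta}e^{-c\beta^2l}$.

**Two windows.** Take $\ell=\lceil\beta^{-2}\rceil\le n/2$, and call $\ell$ consecutive windows a cell. Let $\hat\rho_j=\max_{j\le i<j+\ell}\|G_{i,i+n}\|^2$, so that $\rho_j\le\hat\rho_j$. Submultiplicativity gives
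$$\hat\rho_j\le e^{vn}\,U^-_{j+\ell}\,X(j+\ell,j+n)\,U^+_{j+n}.\tag{16}$$
For $j\ge0$ put $h=\min(j,n-\ell)$. The intervals $(\ell,n]$ and $(j+\ell,j+n]$ have a common part of length $l=n-\ell-h$ and two disjoint remainders of length $h$. Let $X_c,X',X''$ be the corresponding factors. Then
$$\sqrt{\hat\rho_0\hat\rho_j}\le e^{vn}X_cY,\qquad Y^2=X'X''\,U^-_\ell U^+_nU^-_{j+\ell}U^+_{j+n},$$
and $X_c$ is independent of $Y$.

Apply Hölder's inequality with exponent $3/2$ for $X'X''$ and exponent 12 for each $U$. Using (14) and strict convexity,
$$\langle Y^\beta\rangle\le Ce^{\frac43h\tilde\kappa(3\beta/4)}\le Ce^{h\tilde\kappa(\beta)-c\beta^2h}.$$
Now apply (15) to $X_c$ at fixed $Y$, and use $1+\beta\sqrt n\le(1+\beta\sqrt l)(1+\beta\sqrt{\ell+h})$. The result is
$${\rm P}\big(\sqrt{\hat\rho_0\hat\rho_j}>t\big)\le\frac{C\,e^{n\kappa(\beta)}t^{-\beta}}{\beta\sqrt n}\;e^{-c\beta^2\min(j,n)}.\tag{17}$$
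Large resistances therefore decorrelate over a shift of order $\beta^{-2}$, however long the windows are.

**The exact tail.** Let $\beta_n\to\beta>0$. Let $F$ be a continuous even function of a matrix, homogeneous of degree two and positive away from zero. We show that
$$\frac{{\rm P}(F(G_n)>b_n)}{p_n}\to\frac1{a_\beta}\iint F(uw^T)^\beta\,\nu_\beta(du)\,\nu^*_\beta(dw).\tag{18}$$
A partition of unity in (13) gives the vector version. For a function $f$ of a vector with the same properties,
$${\rm P}(f(G_nx)>b_n)/p_n\to a_\beta^{-1}r_\beta(x)\,\nu_\beta(f^\beta).$$
Shortening the product by a fixed number $l$ of factors, at the same level $b_n$, multiplies this limit by $e^{-l\kappa(\beta)}$.

Write $G_n=G'G_l$ and use the singular value decomposition $G_l=\sigma e\,w^T+\sigma^{-1}e'w'^T$, with $\sigma\ge1$. Then $G_n=A+A'$, where $A=\sigma(G'e)w^T$ and $\|A'\|\le\|G'\|$. Continuity and homogeneity give
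$$|F(A+A')-F(A)|\le\epsilon F(A)+C_\epsilon\|G'\|^2 .$$
By (15), the last term exceeds $\epsilon b_n$ with probability at most $C'_\epsilon e^{-l\kappa(\beta_n)}p_n$.

For $F(A)$, condition on $G_l$ and use the vector version, with domination supplied by (15). This gives
$$\frac{{\rm P}(F(A)>b_n)}{p_n}\to\frac{e^{-l\kappa(\beta)}}{a_\beta}\int\big\langle\phi\big(\sigma(e\cdot y)w\big)\big\rangle\,\nu^*_\beta(dy),\qquad \phi(w)=\int F(uw^T)^\beta\nu_\beta(du).$$
The vector $\sigma(e\cdot y)w$ differs from $G_l^Ty$ by at most 1 in norm. Replacing it by $G_l^Ty$ therefore changes $\phi$ by at most $\epsilon\phi(G_l^Ty)+C_\epsilon$. After this replacement, (12) turns the right side into $\nu_\beta^*(\phi)/a_\beta$. Since $\kappa(\beta)>0$, letting $l\to\infty$ and then $\epsilon\to0$ proves (18).

In particular, by (11),
$${\rm P}(\rho>b_n)\sim A_\beta\,p_n,\qquad A_\beta=4^{-\beta}/a_\beta .\tag{19}$$

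## 3. The threshold of ergodicity

Put $x(y)=n\kappa'(m)+y\sqrt{n\kappa''(m)}$. For fixed $y$, Eq. (19) gives
$${\rm P}(\ln\rho>x)\sim\frac{A_m\,e^{n\kappa(m)-mx-y^2/2}}{m\sqrt{2\pi n\kappa''(m)}} .$$
For all $y$, Eq. (15) with $\beta=m\pm n^{-1/2}$ bounds this probability by $Cn^{-1/2}e^{n\kappa(m)-mx-c|y|}$. Integrating against $me^{mx}dx$, we obtain by dominated convergence
$$e^{-n\kappa(m)}\big\langle\min(\rho,e^{x(y)})^m\big\rangle\to A_m\Phi(y),\qquad \langle\rho^m\rangle\sim A_me^{n\kappa(m)} .\tag{20}$$
By monotonicity, the convergence is uniform in $y$.

Now truncate every resistance at the level $t$ defined by $t^m=KNe^{n\kappa(m)}$, and write $\bar\rho=\min(\rho,t)$. Then $\ln t=x(y)$, where $y$ is exactly the argument of $\Phi$ in (4). By (15) with $\beta=m$, the truncation changes $S_m$ with probability at most $Cn^{-1/2}$.

Since $\sqrt{\bar\rho_0\bar\rho_j}\le\min(t,\sqrt{\rho_0\rho_j})$, Eq. (17) gives for $0\le j<n$
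$$\langle\bar\rho_0^m\bar\rho_j^m\rangle\le\int_0^t2ms^{2m-1}\,{\rm P}(\sqrt{\rho_0\rho_j}>s)\,ds\le Cn^{-1/2}e^{n\kappa(m)}t^me^{-cj}.$$
Windows shifted by $n$ or more are independent. The truncated average therefore has variance at most $Cn^{-1/2}e^{2n\kappa(m)}$, with $C$ independent of $K$ and $N$. Chebyshev's inequality and (20) prove (4).

For the Gaussian regime we use Theorem 2.6 of [18]. For a sum of $n$-dependent centered terms with total variance 1, it bounds the distance to $\Phi$ by $Cn^{1+\delta}$ times the sum of the absolute moments of order $2+\delta$, for $0<\delta\le1$. The variance of $KNS_m$ is at least
$$KN\big(\langle\rho^{2m}\rangle-2n\langle\rho^m\rangle^2\big)\sim KNA_{2m}e^{n\kappa(2m)}.$$
The bound is thus $Cn^{1+\delta}\exp\{-\frac\delta2[\ln KN-nI(2m)-O(\delta)n]\}$. It tends to zero for small $\delta$, which completes the proof of I.

## 4. Stable distributions and the effective number of realizations

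Assume the conditions of II. The required $\beta_n$ exists by continuity of $p_n$. Put $\xi_j=(\rho_j/b_n)^m$, and call $J$ consecutive windows a block.

**The tail of a block.** All windows of a block contain the same core $Q$:
$$G_{j,j+n}=R_jQL_j,\qquad Q=G_{J-1,n},\quad L_j=G_{j,J-1},\quad R_j=G_{n,n+j}.$$
The left ends, the core and the right ends are independent. Fix the ends and apply (18) to
$$F(Q)=\tfrac14\Big(\sum_{j<J}\|R_jQL_j\|^{2m}\Big)^{1/m}.$$
Equation (15) allows us to average over the ends. Define
$$\Theta_J=e^{-(J-1)\kappa(\beta)}\iint\Big\langle\Big(\sum_{j=0}^{J-1}Z_j^m\Big)^{\alpha}\Big\rangle\,\nu_\beta(du)\,\nu^*_\beta(dw),\qquad Z_j=|R_ju|^2\,|L_j^Tw|^2,\tag{21}$$
where the $R_j$ and $L_j$ are built from two independent sequences. This quantity does not depend on $n$, and $\Theta_1=1$. For the block sum $\Sigma=\sum_{j<J}\xi_j$ and $y>0$ we obtain
$$KN\,{\rm P}(\Sigma>y)\to\Theta_Jy^{-\alpha},\qquad KN\,{\rm P}(\Sigma>y)\le C_J\,y^{-\beta_n/m}.\tag{22}$$

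**Existence of $\theta$.** Split the sum in $\Theta_{J+J'}$ as $x+y$, where $x$ contains the first $J$ terms. Equation (12) removes the matrices common to all terms of $x$, or to all terms of $y$. Hence $x^\alpha$ and $y^\alpha$ alone would give $\Theta_J$ and $\Theta_{J'}$. So $\Theta_J$ is strictly subadditive for $\alpha<1$, equal to $J$ for $\alpha=1$, and strictly superadditive for $\alpha>1$.

For $\alpha<2$ we also have $|(x+y)^\alpha-x^\alpha-y^\alpha|\le C(xy)^{\alpha/2}$. Let $J,J'$ be multiples of an integer $\ell_0$. Divide the indices into groups of length $\ell_0$, and let $\hat Z_a$ be the largest $Z_j$ in group $a$. Then
$$(xy)^{\alpha/2}\le\ell_0^\alpha\sum_{a,a'}(\hat Z_a\hat Z_{a'})^{\beta/2},$$
where $a$ runs over the groups of $x$ and $a'$ over those of $y$.

For $a'-a=d$, cut both matrix sequences at the edges of these two groups, and bound each piece by its norm. The pieces are independent and of three kinds:

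- the pieces common to both factors have total length $J+J'-(d+1)\ell_0$ and enter with power $2\beta$;
- two pieces of length $(d-1)\ell_0$ enter with power $\beta$;
- four pieces inside the groups are controlled by (14).

Provided $\ell_0\kappa(\beta)$ is bounded, it follows that
$$|\Theta_{J+J'}-\Theta_J-\Theta_{J'}|\le C\ell_0^\alpha\sum_{d\ge1}d\,e^{-d\ell_0[\kappa(\beta)-2\kappa(\beta/2)]}.\tag{23}$$
Taking $\ell_0=1$ shows that $\theta=\lim\Theta_J/J$ exists and is finite, with $|\Theta_J-\theta J|\le C$.

For $\alpha>1$ we have $\theta\ge\Theta_2/2>1$, and for $\alpha<1$ we have $\theta\le\Theta_2/2<1$. To see that $\theta>0$ in the latter case, keep $\beta$ fixed and display the dependence on $m$. Hölder's inequality, applied first to the sum and then to the average, gives for some $\mu\in(0,1)$
$$J=\Theta_J(\beta)\le\Theta_J(m)^\mu\,\Theta_J(3\beta/4)^{1-\mu}.$$
Since $\Theta_J(3\beta/4)\le CJ$, we get $\Theta_J(m)\ge cJ$.

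**Decoupling of blocks.** We use a multiplicative form of the Chen–Stein bound [19]. Suppose $|1-\zeta_i|\le1$, and $\zeta_i$ is independent of the family $\{\zeta_{i'}:i'<i-r\}$. Then
$$\Big|\Big\langle\prod_i(1-\zeta_i)\Big\rangle-\prod_i(1-\langle\zeta_i\rangle)\Big|\le\sum_i\sum_{i-r\le i'<i}\big(\langle|\zeta_i\zeta_{i'}|\rangle+\langle|\zeta_i|\rangle\langle|\zeta_{i'}|\rangle\big).\tag{24}$$
Indeed, the partial products $\Pi_i$ satisfy
$$\langle\Pi_i\rangle-(1-\langle\zeta_i\rangle)\langle\Pi_{i-1}\rangle=-\big\langle(\zeta_i-\langle\zeta_i\rangle)(\Pi_{i-1}-\Pi_{i-r-1})\big\rangle .$$
The last difference is at most $\sum_{i-r\le i'<i}|\zeta_{i'}|$ in modulus, and the errors of successive steps add.

Divide each wire into blocks with sums $\Sigma_i$, and take $\zeta_i=1-\exp(\mathrm i\omega\Sigma_i)$. Then $|\zeta_i|\le C_\omega\sum_j\eta_j$, where $\eta_j=\min(1,\xi_j)$ and the sum runs over the block. We have $\eta_0\eta_d\le\min(1,\xi_0\xi_d)$, so (17) and $\alpha<2$ give
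$$\langle\eta_0\eta_d\rangle\le\frac C{KN}\,e^{-c\min(d,n)}.$$
At $d=n$ the left side equals $\langle\eta_0\rangle^2$, so this also bounds the product of averages.

There are at most $KN/J$ boundaries between blocks. Each is straddled by at most $d$ pairs of windows at distance $d$, and only $d\le n+2J$ contributes. For $n\ge J$ the right side of (24) is therefore at most $C_\omega/J$. Up to this error, the characteristic function of the total sum is that of independent blocks.

For independent blocks we apply the classical limit theorem for triangular arrays [20]. The first relation in (22) gives the Lévy measure $(\Theta_J/J)\,\alpha y^{-\alpha-1}dy$. The second makes small terms negligible, in mean for $\alpha<1$ and in variance for $\alpha>1$. For $\alpha>1$ it also ensures convergence of the mean of the large terms. With the centering in (5), the limit is thus $(\Theta_J/J)^{1/\alpha}\Lambda_\alpha$.

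For fixed $N$, take $J=N$, so that the blocks are exactly independent. For $N\to\infty$ there are at most $K=o(KN)$ incomplete blocks, which contribute nothing by (22). Letting $n\to\infty$ and then $J\to\infty$ proves (5).

Finally, multiplying $KN$ by a constant $\lambda$ multiplies $b_n$ by $\lambda^{1/\beta}(1+o(1))$. The scale $b_n^m/KN$ in (5) is then multiplied by $\lambda^{1/\alpha-1}$. Equating this factor to $\theta^{1/\alpha}$ gives (6).

## 5. Weak disorder

Assume the conditions of III. The diffusion limit of the transfer matrix ([21], Theorem 2) and Itô's formula give, as $W\to0$,
$$\ln|G_{[s/D_0]}x|^2\Rightarrow\sqrt2B(s)+s .\tag{25}$$
This is convergence of processes, uniform in the unit vector $x$.

The constant in (14) stays bounded as $W\to0$. Indeed, any weak limit of $\nu_\beta$ is invariant under rotation by $k_F$, so it is not a point mass. Since $V_j$ has zero mean, we also have $\langle|gx|^{2q}\rangle\le1+C_qW^2$, and so $\kappa(q)\le C_qW^2$. Together with (14), this permits taking moments in (25).

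Iterating (12) $\ell_0=\lceil1/D_0\rceil$ times now shows that $\kappa(\beta)/D_0\to\beta+\beta^2$. With this $\ell_0$, the series in (23) stays bounded. Hence, uniformly in small $W$,
$$|\theta-\Theta_J/J|\le C\ell_0^\alpha/J\tag{26}$$
for all multiples $J$ of $\ell_0$.

Take $J=q\ell_0$ with a fixed integer $q$, and put $T=2\beta^2q$ and $t=2D_0\beta^2j$. By (25),
$$\beta\ln Z_j\Rightarrow y(t)+T/2\beta,\qquad y(t)=B_1(T-t)+B_2(t).$$
Since $(J-1)\kappa(\beta)\to T/2\beta+T/2$, we obtain
$$(2D_0\beta^2)^\alpha\,\Theta_J\to h(T)=e^{-T/2}\Big\langle\Big(\int_0^Te^{y(t)/\alpha}dt\Big)^\alpha\Big\rangle .$$
By (26), it remains to compute $\lim_{T\to\infty}h(T)/T$.

As in [22], extract one power of the integral and write
$$h(T)=\int_0^Tds\,\Big\langle e^{y(s)-T/2}\Big(\int_0^Te^{[y(t)-y(s)]/\alpha}dt\Big)^{\alpha-1}\Big\rangle .$$
By the Cameron–Martin formula, the weight $e^{y(s)-T/2}$ turns $y(s+t)-y(s)$ into $\sqrt2B(t)-|t|$, with a two-sided Brownian motion. Monotone convergence then gives
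$$\frac{h(T)}T\to\Big\langle\Big(\int_{-\infty}^\infty e^{[\sqrt2B(t)-|t|]/\alpha}dt\Big)^{\alpha-1}\Big\rangle .$$
By Dufresne's identity [23], the two halves of this integral are distributed as $\alpha^2/\gamma_1$ and $\alpha^2/\gamma_2$, where $\gamma_1,\gamma_2$ are independent gamma variables of shape $\alpha$. Their sum is a gamma variable of shape $2\alpha$. It is independent of $\gamma_1/(\gamma_1+\gamma_2)$, which has the beta$(\alpha,\alpha)$ law. The average is therefore
$$\alpha^{2\alpha-2}\,\frac{\Gamma(1+\alpha)}{\Gamma(2\alpha)}\,\frac{\Gamma(2\alpha)}{\Gamma(\alpha)^2}=\frac{\alpha^{2\alpha}}{\Gamma(1+\alpha)},$$
which proves (7).

## 6. A subexponential number of measurements

The explicit form of $H$ in (8) follows from the distribution of the maximum of a drifted Brownian motion. It shows that $H(T)$ is comparable to $1+T$ and that $H(T)/T\to1$.

For $n^{-1/2}\le\beta\le1$, the quantity $KH(2D\beta^2N)p_n(\beta)$ therefore differs from $\mathcal Ke^{-nI(\beta)}$ by at most a factor $C\beta\sqrt n$. Under the conditions of (9), a root $\beta_n$ exists for large $n$, and every root satisfies
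$$\beta_n\sim\sqrt{\ln\mathcal K/Dn}.\tag{27}$$
Thus $\beta_n\to0$ and $\beta_n\sqrt n\to\infty$. Put $t_z=b_ne^{z/\beta_n}$. A constant factor in the level now shifts $z$ only by $O(\beta_n)$, so $\rho$ may be replaced by the squared norm.

**Norm and matrix elements.** Both $\|G_n\|^2$ and $|x'\cdot G_nx|^2$ exceed $t_z$ with probability $p_ne^{-z}(1+o(1))$, uniformly in unit $x,x'$ and bounded $z$. In each case one bound follows from (13) and $|x'\cdot G_nx|\le|G_nx|\le\|G_n\|$.

For the lower bound on the matrix element, use (13) with a function $0\le\varphi\le1$ vanishing where $|x'\cdot u|<\delta$. Since $\nu_0$ has no atoms, $\nu_0(\varphi)$ can be made close to 1, and finitely many $\varphi$ serve all $x'$. For the upper bound on the norm, note that $|G_nx|\ge\delta\|G_n\|$ for a fraction $1-O(\delta)$ of directions, and integrate (13) over $x$.

**The maximum in a block.** Let $2D\beta_n^2J\to T<\infty$. In the notation of Sec. 4, put
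$$\Xi=\beta_n\max_{j<J}\ln\big(\|L_j\|^2\|R_j\|^2e^{-v(J-1)}\big).$$
By (b), $\Xi\Rightarrow\max_{t\le T}[B_1(T-t)+B_2(t)]$. By (14), $\langle e^{2\Xi}\rangle\le C$.

The largest squared norm in the block lies between $|x'\cdot Qx|^2$ and $\|Q\|^2$, each multiplied by $e^{v(J-1)+\Xi/\beta_n}$. Here $x,x'$ are singular vectors of the ends that attain the maximum in $\Xi$, so they are independent of $Q$. For the core length $n'=n-J+1$ we have
$$p_{n'}(\beta_n)\sim p_ne^{T/2},\qquad \beta_n(J-1)[\kappa'(\beta_n)-v]\to T .$$
Given the ends, the block therefore exceeds $t_z$ with probability asymptotic to $p_ne^{\Xi-z-T/2}$, uniformly for bounded $\Xi$. By (15), this probability is always at most $Cp_ne^{\Xi-z}$.

We can thus average over the ends. The weight $e^{B_1(T)-T/2}$ gives $B_1$ unit drift, so $\langle e^{\Xi-T/2}\rangle\to H(T)$. Hence
$${\rm P}\Big(\max_{j<J}\rho_j>t_z\Big)\sim H(T)\,e^{-z}p_n .\tag{28}$$

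**The overall maximum.** It suffices to consider subsequences on which $2D\beta_n^2N$ has a limit. If the limit is finite, each wire is one block. Equation (28) and independence then give ${\rm P}(\max\rho\le t_z)\to\exp(-e^{-z})$.

If the limit is infinite, then $2D\beta_n^2KNp_n\to1$. Use blocks of $q$ cells of length $\ell=\lceil\beta_n^{-2}\rceil$. The expected number of blocks exceeding $t_z$ tends to $e^{-z}H(2Dq)/2Dq$. Incomplete blocks are negligible because $Kp_n\to0$.

Apply (24) to the indicators of these exceedances. By (17), two cells at distance $d\ell$ both exceed $t_z$ with probability at most $Cp_ne^{-c\min(d,\beta_n^2n)}$. Taking independent cells shows that the same bound covers the products of probabilities. For large $n$ the error in (24) is thus at most
$$\frac{KN}{q\ell}\sum_{d\le n/\ell+2q}d\,Cp_n\,e^{-c\min(d,\beta_n^2n)}\le\frac Cq .$$
Letting $q\to\infty$ gives the same Gumbel law.

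**From the maximum to the sum.** Clearly $KNS_m\ge\max\rho^m$. On the event $\max\rho\le t_z$, we have $KNS_m\le\ell\sum\min(\hat\rho,t_z)^m$, where the sum runs over at most $C/p_n$ cells. By (17) with $j=0$, this bound has mean at most $C\ell e^{-z}t_z^m$. Therefore
$${\rm P}\big(KNS_m>t_{z+\epsilon}^m,\ \max\rho\le t_z\big)\le C\ell\,e^{-z-m\epsilon/\beta_n}\to0,$$
and (9) follows.

**Bounded $\mathcal K$.** Here $\ln S_m=m\max\ln\rho+O(\ln n)$, so it is enough to study the maximum along one wire. Put $y_j=\ln|G_jx|^2-vj$. Then $\ln X(j,j+n)\ge y_{j+n}-y_j$, and (b) gives the lower bound in (10).

For the upper bound use (16) with $\ell=[\epsilon n]$, which leaves $O(1/\epsilon)$ cells. By (14) with $\beta$ of order $\delta/(\epsilon\sqrt n)$, the probability that some $\ln U$ exceeds $\delta\sqrt n$ is at most $C\epsilon^{-1}e^{-c\delta^2/\epsilon}$.

In each cell the central factor obeys $\ln X(j+\ell,j+n)\ge y_{j+n}-y_{j+\ell}$. By (b), both sides have the same Gaussian limit after division by $\sqrt n$. Their difference is therefore $o(\sqrt n)$ in probability. Letting $\epsilon\to0$ and then $\delta\to0$ proves (10).

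## 7. Conclusion

Space and ensemble averages of $\rho^m$ have the same threshold, $\ln KN=nI(m)$, with a crossover of width $m\sqrt{n\kappa''(m)}$. Below the threshold, Eq. (5) gives
$$n^{-1}\ln S_m\to\kappa(\beta)+(m-\beta)\kappa'(\beta),$$
so the measured exponent follows the tangent to $\kappa$ at $\beta$. Even there the two ways of averaging are equivalent in distribution, after the rescaling (6).

For quadratic $\kappa$ one has $I(m)=Dm^2$, and the borderline estimated in [1] is recovered. In general $\kappa$ is not quadratic [24]. For Gaussian $V_j$ this is already clear from $\kappa(\beta)\le\ln\langle\|g\|^{2\beta}\rangle=O(\beta\ln\beta)$. A parabola fitted to $\kappa(1)$ and $\kappa(2)$ therefore need not reproduce $v$ and $D$.

Equations (9) and (27) give, in probability,
$$\frac{\ln S_m}{mn}=v+\sqrt{\frac{4D\ln\mathcal K}{n}}\,\big(1+o(1)\big).$$
This proves the first estimate of $\tilde v$ in [1] and extends it to space averages. The later $1/n$ law is excluded, because by (10) the correction remains of order $n^{-1/2}$ at fixed $K$. Nor does the distribution contract: the $K$ values of $\ln\rho$ stay spread over an interval of order $\sqrt n$. The exponent becomes linear in $m$ because the largest terms dominate the sum.

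Reference [1] also asks whether $D$ can be obtained from a single realization. By (4), one wire reproduces all moments of order $m\le m_0$ when $n\le(1-\epsilon)\ln N/I(m_0)$. In the limit $n\to\infty$ it thus determines $\kappa$ on $[0,m_0]$, and with it $D$.

We have not derived the fluctuation laws on the two boundary lines $n^{-1}\ln KN\to I(m)$ and $n^{-1}\ln KN\to I(2m)$, although (4) holds there. Moments of the conductance are controlled by the opposite tail and are not covered.
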